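\documentclass[reprint,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd,onecolumn]{revtex4-1}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Exactly non-oscillating power spectra at all scales in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absence of oscillations in the power spectrum is known to fix the ultraviolet expansion of the vacuum of cosmological perturbations, but an expansion does not determine a state. We give an exact criterion that does: the squared amplitude of the modes must be a completely monotone function of the wavenumber. For any continuous mass and any interval of time, however short, we prove that at most one vacuum has this property. For smooth masses, this vacuum automatically has the known ultraviolet expansion. We then prove that it exists after the bounce in kinetically dominated Loop Quantum Cosmology, in both the hybrid and the dressed metric approaches, with no approximation of the effective mass near the bounce. Its power spectrum is strictly monotone in the scale and, after division by the squared scale factor in the dressed metric case, also in time. The hybrid mass belongs to a class for which we find a necessary and sufficient condition for existence, and it lies exactly at the threshold. Finally, we show that no state satisfies the criterion across the bounce.
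\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measurements of the Cosmic Microwave Background constrain the primordial fluctuations well enough to motivate a search for traces of the epochs that preceded inflation \cite{planck}. Loop Quantum Cosmology (LQC) gives a concrete description of those epochs. It replaces the initial singularity with a bounce \cite{status}, which in the solutions of phenomenological interest is followed by an expansion dominated by the kinetic energy of the inflaton. In the hybrid \cite{hybrid} and dressed metric \cite{dressed} approaches, the perturbations obey oscillator equations with a time-dependent mass, and the two masses differ only near the bounce \cite{mass}.

These equations give no predictions until a vacuum is chosen, and the symmetries of the background do not choose one. Adiabatic states and the proposal of Ashtekar and Gupt \cite{AG} lead to rapidly oscillating spectra. Mart\'in de Blas and Olmedo introduced a non-oscillating (NO) vacuum by minimizing the oscillations numerically \cite{MO}. Elizaga Navascu\'es, Mena Marug\'an, and Prado then showed that exactly one ultraviolet expansion of the spectrum is free of oscillations at all orders \cite{EMP}. It is the expansion given by asymptotic Hamiltonian diagonalization (AHD) \cite{AHD}. They suggested that it should extend to a preferred state with NO behavior at all scales, and left the question open. Their analysis also did not select initial data in the dressed metric approach, where the mass is negative at the bounce.

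The expansion was later found to agree with that of the states of low energy \cite{MNO}, which shows that many states share it. In applications, the so-called NO-AHD vacuum is obtained by replacing the mass near the bounce with a P\"oschl-Teller potential, choosing a solution of the resulting hypergeometric equation, and removing the final oscillations with a Bogoliubov transformation \cite{EM,AMV}. A recent study compares several such replacements \cite{GGMR}. To our knowledge, no state has been proved to be free of oscillations at all scales for the exact LQC masses.

There are related results in the theory of differential equations. Hartman proved complete monotonicity in the time variable for the squared modulus of certain solutions, with Bessel functions as the main example \cite{Hartman}. Laplace representations of the modulus are known for Bessel and Whittaker functions \cite{Hartman,Volkmer}. For general coefficients, non-oscillatory phase functions exist at high frequency up to exponentially small errors \cite{HBR}, and WKB series are Borel summable under suitable analyticity hypotheses \cite{Nemes,Nikolaev}. Borel summability alone, however, does not give the sign of the Borel transform, which is what we need to exclude oscillations at intermediate and long wavelengths.

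The purpose of this work is to turn the NO requirement into an exact criterion, and to prove that it selects one and only one state after the LQC bounce. Uniqueness holds for any continuous mass. Existence is proved for the two masses considered in Ref.~\cite{EMP} for the kinetic epoch, in which the inflaton potential is neglected.

The paper is organized as follows. In Sec.~II we introduce the criterion, prove uniqueness, and recover the ultraviolet expansion. In Sec.~III we write the spectrum as the Laplace transform of a Riemann function and find conditions for this function to be positive. Section IV applies these results to hybrid and dressed metric LQC and discusses the bounce. Section V contains the conclusions. We set $\hbar=c=1$.

\section{Uniqueness of the NO spectrum at all scales}

Let the mass $s$ be a real continuous function of the conformal time $\eta$ on an open interval $I$. By a vacuum we mean a family of solutions to
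\begin{align}\label{mode}
\mu_k''+(k^2+s)\mu_k=0,\qquad \mu_k\bar\mu_k'-\mu_k'\bar\mu_k=i,
\end{align}
one for each $k>0$, up to constant phases. We write $p_k=|\mu_k|^2$, so that the power spectrum is $\mathcal P=k^3p_k/(2\pi^2)$. The function $p_k$ determines the vacuum, because $h_k=-\bar\mu_k'/\bar\mu_k$ equals $-(p_k'+i)/(2p_k)$. It satisfies the Ermakov-Pinney equation in the form
\begin{align}\label{EP}
2p_kp_k''-(p_k')^2+4(k^2+s)p_k^2=1 .
\end{align}
For smooth $s$, this equation has a unique formal solution
\begin{align}\label{series}
\sum_{n\ge0}\frac{r_n(\eta)}{k^{2n+1}},\qquad r_0=\frac12,\quad r_1=-\frac s4,\quad\dots,
\end{align}
since the order $k^{-2n}$ fixes $r_n$. This is the NO expansion of Ref.~\cite{EMP}. It does not fix a state, even if continuity in $k$ is imposed. Indeed, it is unchanged by $\mu_k\mapsto\cosh(e^{-k})\mu_k+\sinh(e^{-k})\bar\mu_k$.

To exclude terms such as $\cos(2k\eta)$ exactly, we ask that $p_k$ be a superposition of real exponentials. We call a state a \emph{Laplace vacuum} on $I$ if
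\begin{align}\label{laplace}
p_k(\eta)=\int_{[0,\infty)}e^{-2ky}\,d\varrho_\eta(y),\qquad \eta\in I,\quad k>0,
\end{align}
where the $\varrho_\eta$ are real measures such that $\int e^{-2ky}|d\varrho_\eta|$ is finite and locally bounded in $\eta$ for each $k>0$. If the measures are positive, we call it a \emph{completely monotone (CM) vacuum}. By Bernstein's theorem \cite{SSV}, this happens exactly when
\begin{align}
(-\partial_k)^np_k(\eta)\ge0\qquad\text{for all }n\ge0,\ k>0,\ \eta\in I .
\end{align}
In that case neither $p_k$ nor any of its derivatives in $k$ oscillates. The Bunch-Davies state, with $p_k=1/(2k)+1/(2k^3\eta^2)$, is a CM vacuum. The Poincar\'e state for a constant mass $s=m^2$ is a Laplace vacuum with density $J_0(2my)$, and it is CM for $m=0$.

We will prove uniqueness in the larger class of Laplace vacua. For them, $p_k(\eta)$ is holomorphic in $\re k>0$ and bounded in $\re k\ge1$, locally uniformly in $\eta$. We will show that this bound determines $p_k^2$ up to exponentially small terms on the line $\re k=1$. The strategy is similar to that used for the local Borg-Marchenko theorem \cite{Simon,Bennewitz}.

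We first construct comparison solutions. Fix $\eta_1<\eta_2<\eta_3$ in $I$, and let $q_N$ be the sum of the terms $n\le N$ in Eq.~\eqref{series}. If $s$ is only continuous, take $N=0$. The function $q_N$ satisfies Eq.~\eqref{EP} with an error $O(k^{-2N-2})$. Hence it satisfies it exactly for a mass $s+\delta_N$, where $\delta_N=O(k^{-2N})$ on $[\eta_1,\eta_3]$. For large $|k|$, the mode equation with this mass has the solutions
\begin{align}
u_\pm=\sqrt{2kq_N}\,\exp\left(\pm i\int_{\eta_1}^\eta\frac{d\tilde\eta}{2q_N}\right)=e^{\pm ik(\eta-\eta_1)}\left[1+O(k^{-1})\right],
\end{align}
with Wronskian $u_+u_-'-u_+'u_-=-2ik$. Let $e_+$ and $e_-$ be the solutions for the mass $s$ that have the Cauchy data of $u_+$ at $\eta_3$ and of $u_-$ at $\eta_1$, respectively. For $\im k\ge0$, variation of constants gives Volterra equations for $e_\pm/u_\pm$ with kernels $O(\delta_N/k)$, as in the usual Liouville-Green estimate \cite{Olver}. Therefore $e_\pm/u_\pm$ and $e_\pm'/u_\pm'$ are $1+O(k^{-2N-1})$. If $\mathcal W$ is the Wronskian of $e_+$ and $e_-$, we obtain
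\begin{align}\label{F}
F_k(\eta):=-\left(\frac{e_+e_-}{\mathcal W}\right)^2=q_N^2+O(k^{-2N-3}).
\end{align}
The function $F_k$ does not depend on any choice of vacuum.

Next, we continue the spectrum to complex $k$. Let $c$ and $d$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $\eta_1$. They are entire in $k$. For real $k$, the normalization in Eq.~\eqref{mode} gives
\begin{align}\label{quad}
p_k=A_1c^2+2A_2cd+A_3d^2,\qquad A_1A_3-A_2^2=\frac14 .
\end{align}
Evaluation at the three times $\eta_j$ gives a linear system for the $A_j$. Its determinant is proportional to the product of the three factors $c(\eta_i)d(\eta_j)-c(\eta_j)d(\eta_i)$, $i<j$. None of them vanishes identically, since they behave as $k^{-1}\sin k(\eta_j-\eta_i)$ for large real $k$. For a Laplace vacuum, the $A_j$ therefore extend meromorphically to $\re k>0$, and both identities \eqref{quad} extend with them. In the basis $e_\pm$ they read
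\begin{align}\label{quad2}
p_k=b_+e_+^2+b_0e_+e_-+b_-e_-^2,\qquad (b_0^2-4b_+b_-)\mathcal W^2=-1 .
\end{align}

Now set $k=1+i\kappa$ and let $\kappa\to+\infty$. Regard the three values $p_k(\eta_j)$ as linear functions of $b_+e_+^2(\eta_1)$, $b_0$, and $b_-e_-^2(\eta_3)$. The matrix of this system tends to the invertible matrix with rows $(1,1,0)$, $(0,1,0)$, and $(0,1,1)$. Since the $p_k(\eta_j)$ are bounded, so are the three unknowns. It follows that
\begin{align}
b_+e_+^2(\eta)=O\big(e^{-2\kappa(\eta-\eta_1)}\big),\qquad
b_-e_-^2(\eta)=O\big(e^{-2\kappa(\eta_3-\eta)}\big),\qquad
b_+b_-=O\big(e^{-2\kappa(\eta_3-\eta_1)}\big).
\end{align}
Inserting this into Eq.~\eqref{quad2}, we find on each compact subset of $(\eta_1,\eta_3)$ that
\begin{align}\label{key}
p_k(\eta)^2=F_k(\eta)+O(e^{-\epsilon\kappa})
\end{align}
for some $\epsilon>0$. Negative $\kappa$ is covered by complex conjugation.

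Let $p_k$ and $\tilde p_k$ correspond to two Laplace vacua. At fixed $\eta$, the function $\Delta=p_k^2-\tilde p_k^2$ is holomorphic and bounded in $\re k\ge1$. By Eq.~\eqref{key}, it is $O(e^{-\epsilon|\kappa|})$ on the boundary. But such a bounded function, unless it vanishes identically, satisfies $\int\log|\Delta(1+i\kappa)|\,(1+\kappa^2)^{-1}d\kappa>-\infty$ \cite{Koosis}. Thus $\Delta=0$, and positivity gives $p_k=\tilde p_k$ for all $k>0$. The times $\eta_j$ were arbitrary, so we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For any continuous mass and any open interval of time, there is at most one Laplace vacuum. In particular, there is at most one CM vacuum.}

\subsection{Recovery of the ultraviolet expansion}

Suppose that $s$ is smooth. The function $k^{2N+3}(p_k^2-q_N^2)$ is holomorphic and grows at most polynomially in $\re k\ge1$. By Eqs.~\eqref{F} and \eqref{key}, it is bounded on the boundary. The Phragm\'en-Lindel\"of principle \cite{Koosis} extends the same bound to the half-plane. For large real $k$ we have $p_k+q_N\ge1/(4k)$, and hence
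\begin{align}\label{uv}
p_k=q_N+O(k^{-2N-2})
\end{align}
for every $N$, locally uniformly in $\eta$.

This also controls the Cauchy data. For large real $k$, the solution $\hat\mu_k=e_-/\sqrt{2k}$ is normalized, and we can write $\mu_k=\alpha_k\hat\mu_k+\beta_k\bar{\hat\mu}_k$. Its phase completes a full turn in any fixed time interval once $k$ is large, so $p_k/|\hat\mu_k|^2$ reaches the value $(|\alpha_k|+|\beta_k|)^2\ge1+2|\beta_k|$ there. Equation \eqref{uv} then gives $\beta_k=O(k^{-2N-1})$.

\medskip\noindent\textbf{Result 2.} \emph{For a smooth mass, a Laplace vacuum has the NO expansion \eqref{series} and is adiabatic to all orders.}

\section{Laplace form of the power spectra: positivity conditions}

We now turn to existence, on the half-line $\eta>0$. We use a complex conformal time $z=X+iY$, and call $X,Y>0$ the quadrant. We assume that $s$ is holomorphic for $X>0$, is real on the real axis, and satisfies
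\begin{align}\label{H}
|s(X+iY)|\le\psi(X),\qquad \Psi(X):=\int_X^\infty\psi<\infty\quad (X>0),
\end{align}
with $\psi$ non-increasing. The Volterra equation
\begin{align}\label{jost}
\chi_k(z)=1-\int_0^\infty\frac{e^{2ik\xi}-1}{2ik}\,s(z+\xi)\chi_k(z+\xi)\,d\xi
\end{align}
has a holomorphic solution with $|\chi_k-1|\le e^{\Psi(X)/k}-1$ for every $k>0$. Then $f_k=e^{ikz}\chi_k$ solves the mode equation, and $\mu_k=\bar f_k/\sqrt{2k}$ is normalized on the real axis. This is the usual \emph{out state}, and from now on $p_k$ refers to it. Any other normalized solution $\alpha\mu_k+\beta\bar\mu_k$, with $\beta\neq0$, has a squared modulus that oscillates with non-vanishing relative amplitude as $\eta\to\infty$.

Define
\begin{align}
W=|f_k|^2,\qquad \sigma=-2\im s .
\end{align}
Since $\partial_X\partial_Y=i(\partial_z^2-\partial_{\bar z}^2)$, the mode equation implies $W_{XY}=-\sigma W$, where subscripts $X$ and $Y$ denote derivatives. The wavenumber has dropped out of this equation, and enters only through the data at infinity. Integrating over a rectangle and sending its upper right corner to infinity, we get
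\begin{align}\label{W}
W(X,Y)=e^{-2kY}-\int_X^\infty\!dX'\!\int_Y^\infty\!dY'\,\sigma W .
\end{align}
In particular,
\begin{align}\label{pprime}
p_k'(\eta)=\frac1{2k}\int_0^\infty\sigma(\eta,Y)W(\eta,Y)\,dY .
\end{align}

We solve Eq.~\eqref{W} with Riemann's method \cite{CH}. For $\zeta=X_1+iy$, write $z\preceq\zeta$ if $X\le X_1$ and $Y\le y$, and let $[z,\zeta]$ be the corresponding rectangle. We allow $X_1=\infty$. The Riemann function is
\begin{align}\label{R}
R(z,\zeta)=\sum_{n\ge0}(-1)^n\int_{z\preceq z_1\preceq\dots\preceq z_n\preceq\zeta}\sigma(z_1)\cdots\sigma(z_n)\,d^2z_1\cdots d^2z_n .
\end{align}
The $n$th term is bounded by $[2\Psi(X)(y-Y)]^n/(n!)^2$. Therefore $|R|\le\exp\sqrt{8\Psi(X)(y-Y)}$, and $R$ is continuous as $X_1\to\infty$. Separating the first or the last point of each chain gives
\begin{align}\label{Req}
R(z,\zeta)=1-\int_{[z,\zeta]}\sigma(z')R(z',\zeta)\,d^2z'=1-\int_{[z,\zeta]}\sigma(z')R(z,z')\,d^2z' .
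\end{align}
By the first identity and Fubini's theorem, $2k\int_Y^\infty e^{-2ky}R(z,\infty+iy)\,dy$ solves Eq.~\eqref{W}. Like $W$, it is $O(e^{-2kY})$ uniformly for $X$ away from zero. Let $d(X)$ be the supremum over $Y\ge0$ of $e^{2kY}$ times the absolute difference of the two solutions. Then $d(X)\le k^{-1}\int_X^\infty\psi\, d$, so $d=0$ by Gr\"onwall's inequality. Setting $Y=0$, we arrive at
\begin{align}\label{B}
p_k(\eta)=\int_0^\infty e^{-2ky}B(\eta,y)\,dy,\qquad B(\eta,y)=R(\eta,\infty+iy),
\end{align}
for all $k>0$. Together with Result 1, this proves the following.

\medskip\noindent\textbf{Result 3.} \emph{Under condition \eqref{H}, the out state is the unique Laplace vacuum on every open subinterval of $(0,\infty)$. It is CM if $R\ge0$.}

\medskip
We note that $\sigma=i[s(X+iY)-s(X-iY)]$ is holomorphic in $Y$ for $|\im Y|<X$. After rescaling the vertical variables by $y$, the series \eqref{R} shows that $B$ is holomorphic for $|\im y|<\eta$. By Watson's lemma and Result 2, Eq.~\eqref{B} is therefore the Borel sum of the series \eqref{series}.

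\subsection{Positivity of the Riemann function}

The sign of $R$ can be decided from the equation with $k=0$. Suppose that $w$ is holomorphic for $X>0$ and solves
\begin{align}\label{w}
w'+w^2+s=0 .
\end{align}
Let $D$ be the subset of the quadrant where $\im w<0$. We impose three conditions in the quadrant:
\begin{itemize}
\item[(a)] $\re w\ge0$.
\item[(b)] If $z\in D$, the vertical ray above $z$ lies in $D$.
\item[(c)] $\sigma\le0$ outside $D$.
\end{itemize}
Define the non-negative functions $U=2\re w$ and $V=2\max(-\im w,0)$. Let $E=0$ in $D$ and $E=-\sigma$ outside $D$, so that $E\ge0$. In $D$, Eq.~\eqref{w} gives $U_Y=V_X=-\sigma-UV$. Outside $D$ we have $V=0$. Since $V$ is locally Lipschitz, $V_X=0$ there almost everywhere on each horizontal line.

Fix a finite $\zeta$, regard $R$ as a function of $z$, and set
\begin{align}
m=UR-R_X,\qquad n=VR-R_Y .
\end{align}
Using $R_{XY}=-\sigma R$, we find $m_Y=-Un$ in $D$, and $n_X=-Vm-ER$ almost everywhere on horizontal lines. Moreover, $R=1$ on the upper and right edges of the rectangle. Integration from these edges gives
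\begin{align}
n(X,Y)&=V(X_1,Y)+\int_X^{X_1}(Vm+ER)\,dX',\label{n}\\
m(X,Y)&=U(X,y)+\int_Y^yUn\,dY'\qquad\text{in }D,\label{m}\\
R(X,Y)&=e^{-\int_Y^yV}+\int_Y^ye^{-\int_Y^{Y'}V}n\,dY'.\label{Rn}
\end{align}
Condition (b) is used in Eq.~\eqref{m}. That equation is needed only in $D$, because $V$ vanishes elsewhere. Substituting Eqs.~\eqref{m} and \eqref{Rn} into Eq.~\eqref{n}, we obtain a two-dimensional Volterra equation for $n$ on a compact rectangle. Its source and its kernel are bounded and non-negative. Its Neumann series converges, so $n\ge0$, and then $R>0$ by Eq.~\eqref{Rn}. Letting $X_1\to\infty$ and $Y\to0$ gives the next result.

\medskip\noindent\textbf{Result 4.} \emph{If condition \eqref{H} holds and Eq.~\eqref{w} has a solution satisfying} (a)--(c)\emph{, then $R\ge0$ and the out state is a CM vacuum.}

\subsection{A sharp threshold for superpositions of Lorentzians}

Consider masses of the form
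\begin{align}\label{lor}
s(\eta)=\int_{[0,\infty)}\frac{d\nu(\lambda)}{\eta^2+\lambda^2},\qquad M:=\int d\nu=\lim_{\eta\to\infty}\eta^2s(\eta),
\end{align}
where $\nu$ is a positive measure and $0<M<\infty$. We call $M$ the weight of $s$. The standard characterization of Stieltjes functions \cite{SSV}, in the variable $z^2$, gives the following test. A function has the form \eqref{lor} if and only if it is holomorphic for $X>0$, is positive on the real axis, has non-positive imaginary part in the quadrant, and has a finite limit $M$.

These masses satisfy condition \eqref{H} with $\psi=M/X^2$. In the quadrant,
\begin{align}\label{sigma}
\sigma=\int\frac{d\nu(\lambda)}{\lambda}\left[\frac{X}{X^2+(Y-\lambda)^2}-\frac{X}{X^2+(Y+\lambda)^2}\right]>0,\qquad
\int_0^\infty\sigma\,dY=2\int_X^\infty s\,d\eta,
\end{align}
with the limit understood at $\lambda=0$. Equation \eqref{W} then gives $W\le e^{-2kY}$, and Eq.~\eqref{pprime} gives
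\begin{align}\label{pbound}
0<p_k'(\eta)<\frac1k\int_\eta^\infty s\le\frac{M}{k\eta}.
\end{align}
So the spectrum is monotone in time for any weight. Its behavior in $k$ does depend on the weight.

Suppose first that $M\le1/4$. We construct $w$ by the iteration familiar from non-oscillation theory on the real line \cite{Hille48}, carried out here in the complex domain:
\begin{align}
S_0=s,\qquad w_j(z)=\int_0^\infty S_j(z+\xi)\,d\xi,\qquad S_{j+1}=s+w_j^2 .
\end{align}
Assume that $S_j$ has the form \eqref{lor}, with measure $\nu_j$ and weight $M_j$. Then
\begin{align}
w_j(z)=\frac12\int d\nu_j(\lambda)\int_{-1}^1\frac{du}{z+i\lambda u}.
\end{align}
Hence $\re w_j>0$, $|w_j|\le M_j/X$, and $\eta w_j\to M_j$ as $\eta\to\infty$. In the quadrant we also have $\im w_j<0$, because $\im S_j<0$, and so $\im w_j^2<0$. By the test above, $S_{j+1}$ has the form \eqref{lor}, with weight $M_{j+1}=M+M_j^2$. Since $M\le1/4$, induction gives $M_j\le1/2$.

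The sequence $w_j$ is thus locally bounded, and it increases with $j$ on the real axis. By Vitali's theorem it converges locally uniformly. The limit solves Eq.~\eqref{w}, because $w_{j+1}'=-s-w_j^2$. In the quadrant it satisfies $\re w\ge0$ and $\im w\le\im w_0<0$. Conditions (a)--(c) hold, with $D$ the whole quadrant, and so $R\ge0$.

As $\sigma>0$, the two identities \eqref{Req} now show that $R\le1$, that $\partial_\eta B\ge0$, and that $\partial_yB\le0$. Since $B(\eta,0)=1$, the two functions
\begin{align}\label{Gamma}
p_k'=\int_0^\infty e^{-2ky}\,\partial_\eta B\,dy,\qquad
\Gamma_k:=1-2kp_k=-\int_0^\infty e^{-2ky}\,\partial_yB\,dy
\end{align}
are also completely monotone in $k$. Neither vanishes, by Eqs.~\eqref{pbound} and \eqref{W}. Thus $p_k$ strictly decreases with $k$, while $kp_k$ strictly increases.

Suppose instead that $M=1/4+b^2$ with $b>0$. As $L\to\infty$, the rescaled mass $L^2s(L\eta)$ tends to $M/\eta^2$ and is bounded by it. Dominated convergence in the Neumann series of Eq.~\eqref{jost} gives
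\begin{align}
\lim_{L\to\infty}L^{-1}p_{k/L}(L)=\frac\pi4e^{-\pi b}\big|H^{(1)}_{ib}(k)\big|^2 .
\end{align}
As $k\to0$, the Hankel function behaves as $c_1k^{ib}+c_2k^{-ib}$ with $c_1c_2\ne0$. The limit is therefore not monotone in $k$, and neither is $p_k(L)$ for large $L$. By Result 3, no other state can be CM on $(0,\infty)$.

\medskip\noindent\textbf{Result 5.} \emph{A mass of the form \eqref{lor} admits a CM vacuum on $(0,\infty)$ if and only if $M\le1/4$. In that case $p_k'$ and $\Gamma_k$ are positive and completely monotone in $k$, and $2<\partial\log\mathcal P/\partial\log k<3$.}

\section{Exact NO spectra in effective LQC}

When the inflaton potential is neglected, the effective LQC solution is $a=(1+24\pi\rho_ct^2)^{1/6}$ in Planck units, where $t$ is the proper time and $\rho_c$ is the density at the bounce. Scalar and tensor perturbations then have the same mass. It equals $8\pi\rho_c/(3a^4)$ in the hybrid approach and $-a''/a$ in the dressed metric approach \cite{mass,EMP}. Measuring time in units of $(24\pi\rho_c)^{-1/2}$, with the bounce at $\eta=0$, we have
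\begin{align}\label{masses}
a=(1+t^2)^{1/6},\qquad d\eta=\frac{dt}{a},\qquad s_{\rm h}=\frac1{9a^4},\qquad s_{\rm d}=-\frac{a''}a .
\end{align}

We need the continuation of this background to complex conformal time. Put $t=\sinh x$, and let $G=\log\cosh x$ be the branch that is holomorphic for $\re x>0$ and real for real $x$. Then $a=e^{G/3}$ and
\begin{align}\label{flow}
\frac{dx}{dz}=e^{-2G/3}.
\end{align}
Starting from a real $\eta>0$, we integrate this equation vertically. With $g=\im G$ and $\tau=\tanh x$, it gives
\begin{align}
\partial_Y\re x=|a|^{-2}\sin\frac{2g}3,\qquad
\partial_Yg=|a|^{-2}\left(\re\tau\cos\frac{2g}3+\im\tau\sin\frac{2g}3\right).
\end{align}
For $\re x>0$ we have $\re\tau>0$. The identity $\tau^2=1-e^{-2G}$ then shows that $\im\tau$ has the sign of $\sin2g$. Therefore $\partial_Yg>0$ at $g=0$, and $\partial_Yg<0$ at $g=3\pi/4$. For $Y>0$ the solution is trapped in
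\begin{align}\label{trap}
0<g<\frac{3\pi}4,
\end{align}
and so $\re x$ increases with $Y$. The speed of the flow is at most $(\sinh\re x)^{-2/3}$, so the solution exists for all $Y>0$. Negative $Y$ follows by conjugation. The real and imaginary flows of a holomorphic vector field commute, and hence $x(z)$ is holomorphic in the whole half-plane $X>0$.

\subsection{NO vacuum in hybrid LQC}

The mass $s_{\rm h}=e^{-4G/3}/9$ has argument $-4g/3$. By Eq.~\eqref{trap}, $\im s_{\rm h}<0$ in the quadrant. At late times $\eta\simeq3t^{2/3}/2$, so $\eta^2s_{\rm h}\to1/4$. Thus the hybrid mass is a superposition of Lorentzians whose weight is exactly the critical one. Results 3 and 5, with Eq.~\eqref{pbound}, give the following.

\medskip\noindent\textbf{Result 6.} \emph{For the hybrid mass, the out state is a CM vacuum on $\eta>0$, and it is the only Laplace vacuum on any open subinterval. For all $k,\eta>0$, it satisfies}
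\begin{align}
0<p_k'<\frac1{4k\eta},\qquad 2<\frac{\partial\log\mathcal P}{\partial\log k}<3 .
\end{align}
\emph{For each $k$, it is the only normalized solution whose modulus is monotone on $\eta>0$.}

\medskip
Let us compare this with the NO condition $|\re h_k/\im h_k|<1$ of Ref.~\cite{EMP}, which is equivalent to $|p_k'|<1$. Our state satisfies it whenever $k\eta\ge1/4$. By Eq.~\eqref{pbound}, it satisfies it at all times after the bounce if
\begin{align}
k\ge\int_0^\infty s_{\rm h}\,d\eta=\frac{\sqrt\pi\,\Gamma(1/3)}{18\,\Gamma(5/6)}\simeq0.23,
\end{align}
which is about $1.3$ in Planck units.

That condition cannot be imposed on long wavelengths throughout the kinetic epoch, for any state. In the classical regime $s=1/(4\eta^2)$, and at $k=0$ the positive solutions of Eq.~\eqref{EP} are $p=\eta\,[\gamma\log^2(\eta/\eta_*)+1/(4\gamma)]$, with $\gamma,\eta_*>0$. The inequality $p'<1$ becomes
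\begin{align}
\left(1+\log\frac\eta{\eta_*}\right)^2<2-\left(1-\frac1{2\gamma}\right)^2 .
\end{align}
Since $a\propto\eta^{1/2}$, it holds for at most $\sqrt2$ e-folds. Monotonicity has no such limitation.

\subsection{NO vacuum in dressed metric LQC}

The mass $s_{\rm d}$ changes sign and is not of the form \eqref{lor}, so we use Result 4 directly. Let $\cH=a'/a=t\,e^{-5G/3}/3$. Equation \eqref{flow} gives
\begin{align}\label{ids}
s_{\rm h}=\cH^2(1+t^{-2}),\qquad \cH'=3s_{\rm h}-5\cH^2,\qquad
s_{\rm d}=4\cH^2-3s_{\rm h}=s_{\rm h}\left(1-\frac4{\cosh^2x}\right).
\end{align}
The last expression shows that condition \eqref{H} holds, because $|s_{\rm h}|\le1/(4X^2)$ and $|\cosh x(z)|\ge\sinh x(X)$. The function $w=\cH$ solves Eq.~\eqref{w} with $s=s_{\rm d}$. We check the three conditions for it.

Along a vertical line,
\begin{align}
\partial_Y\re\cH=-\im\cH'=-3\im s_{\rm h}+10\im\cH\,\re\cH .
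\end{align}
This is a linear equation for $\re\cH$ with a positive source and a positive initial value. Hence $\re\cH>0$, which is condition (a). Condition (c) follows at once, since $\im s_{\rm d}=8\re\cH\im\cH-3\im s_{\rm h}$ is positive wherever $\im\cH\ge0$.

For condition (b), it suffices to show that $\partial_Y\im\cH<0$ at any point of the quadrant where $\cH$ is real. At such a point $\cH>0$, and so $t=|t|e^{5ig/3}$. Since $1+t^2=e^{2G}$, the number $(1+t^2)e^{-2ig}$ is real, which gives
\begin{align}
\sin2g=|t|^2\sin\frac{4g}3 .
\end{align}
By Eq.~\eqref{trap} the right-hand side is positive, and so $g<\pi/2$. Then $\im t^2=\im e^{2G}>0$, which forces $10g/3<\pi$. Consequently $\cos(10g/3)<\cos2g$, and
\begin{align}
\re t^{-2}=\frac{\cos(10g/3)\sin(4g/3)}{\sin2g}<\sin\frac{4g}3\,\cot2g<\frac23 .
\end{align}
The last step uses $\sin u<u$ and $u\cot u<1$ for $0<u<\pi$. By Eq.~\eqref{ids}, $\partial_Y\im\cH=\re\cH'=\cH^2(3\re t^{-2}-2)<0$, as required. The out state is therefore a CM vacuum.

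We now study its time dependence. At large $k$ the function $p_k$ cannot be monotone in time, because $r_1=-s_{\rm d}/4$ is not. The natural variable in this approach is the perturbation itself, $\phi_k=f_k/(a\sqrt{2k})$, for which $|\phi_k|^2=p_k/a^2$. With a dot for $d/dt$, it obeys
\begin{align}\label{phi}
\Pi_k=a^3\dot\phi_k,\qquad \dot\Pi_k=-k^2a\phi_k .
\end{align}
We use the Green transform \cite{Hille76} of this system along the line $t=t_0+iy$, with $t_0,y>0$. On this line $0<\arg a<\pi/6$, and $dz/dy=i/a$. Thus $\re z$ increases, and $\im z$ grows at least as a multiple of $y^{2/3}$. The functions $\phi_k$ and $\Pi_k$ then decay faster than any power of $y$. Integrating $d(\bar\phi_k\Pi_k)/dy$, we get
\begin{align}\label{green}
(\bar\phi_k\Pi_k)(t_0)=i\int_0^\infty\left(a^3|\dot\phi_k|^2+k^2a|\phi_k|^2\right)dy .
\end{align}
Both $a$ and $a^3$ lie in the open first quadrant. The real part of Eq.~\eqref{green} therefore shows that $d|\phi_k|^2/dt<0$ at $t_0$. Its imaginary part equals $1/2$ by normalization. As $\re a\ge\sqrt3|a|/2$, this yields
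\begin{align}\label{L2}
\int_0^\infty|a||\phi_k|^2dy\le\frac1{\sqrt3\,k^2}.
\end{align}

This estimate bounds the slope of the spectrum. Let $Z_k=(\Pi_k/\phi_k)(t_0)$, so that $\im Z_k=a^2/(2p_k)$. For two wavenumbers $k$ and $l$, Eq.~\eqref{phi} gives
\begin{align}
(\phi_k\phi_l)(t_0)\,(Z_k-Z_l)=i(k^2-l^2)\int_0^\infty a\,\phi_k\phi_l\,dy .
\end{align}
By the Cauchy-Schwarz inequality and Eq.~\eqref{L2}, the right-hand side is at most $|k^2-l^2|/(\sqrt3\,kl)$ in modulus. Dividing by $|k-l|$ and letting $l\to k$, we find $|\partial\log p_k/\partial\log k|\le4/\sqrt3$. We also know that $\partial_kp_k<0$, from complete monotonicity.

\medskip\noindent\textbf{Result 7.} \emph{For the dressed metric mass, the out state is a CM vacuum on $\eta>0$, and it is the only Laplace vacuum on any open subinterval. For all $k,\eta>0$, it satisfies}
\begin{align}
\left(\frac{p_k}{a^2}\right)'<0,\qquad 0<3-\frac4{\sqrt3}\le\frac{\partial\log\mathcal P}{\partial\log k}<3 .
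\end{align}
\emph{For each $k$, it is the only normalized solution for which $p_k/a^2$ is monotone on $\eta>0$.}

\medskip
The last statement holds because $\cH\to0$ at late times, so the factor $a^{-2}$ cannot compensate the oscillations of any other solution. The mode equation is regular at $\eta=0$. Hence this state provides initial data at the bounce for every $k$, including the modes with $k^2+s_{\rm d}(0)\le0$.

\subsection{Obstruction at the bounce}

The interval $\eta>0$ cannot be enlarged. To see this, we first show that $p_k'(0)\ne0$ for every $k>0$.

In the dressed metric case, let $t_0\to0$ in the real part of Eq.~\eqref{green}. The solution $\phi_k$ continues analytically from the right to the ray $t=iy$, $y>1$, where $\arg a=\pi/6$. It does not vanish identically there. Fatou's lemma shows that $d|\phi_k|^2/dt$ remains strictly negative in the limit. Since $a'(0)=0$, we get $p_k'(0)<0$.

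In the hybrid case, $\nu$ has no atom at $\lambda=0$, because $s_{\rm h}(0)$ is finite. Choose $Y_0$ such that $\nu$ gives positive weight to $(0,Y_0)$. By Eq.~\eqref{sigma} and the bound $\sigma\le1/(2X^2)$, the function $\sigma$ is integrable over the strip $X>0$, $0<Y<Y_0+1$. Since $0\le R\le1$, Eq.~\eqref{Req} provides an $\epsilon\in(0,1)$ such that $R(z,\infty+iy)\ge1/2$ whenever $Y\le Y_0$ and $y-Y\le\epsilon$, uniformly in $X>0$. Now $\partial_\eta B=\int_0^y\sigma(\eta,Y)R(\eta+iY,\infty+iy)\,dY$, so Eq.~\eqref{Gamma} gives
\begin{align}
p_k'(\eta)\ge\frac\epsilon2\,e^{-2k(Y_0+1)}\int_0^{Y_0}\sigma(\eta,Y)\,dY .
\end{align}
By Eq.~\eqref{sigma} and Fatou's lemma, the lower limit of the integral as $\eta\to0$ is at least $\pi\int_{(0,Y_0)}d\nu/\lambda>0$. Hence $p_k'(0)>0$.

Both masses are even in $\eta$. The unique Laplace vacuum before the bounce is therefore the in state $\bar\mu_k(-\eta)$. Evaluating its Wronskian with $\mu_k$ at $\eta=0$, we find that the Bogoliubov coefficient between the two states has modulus $|p_k'(0)|$. A Laplace vacuum on an interval around the bounce would have to coincide with both of them.

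\medskip\noindent\textbf{Result 8.} \emph{In both approaches, the CM vacua before and after the bounce differ for every $k>0$. There is no Laplace vacuum on any open interval that contains the bounce.}

\medskip
This locates the state used in applications. The P\"oschl-Teller mass $U_0\cosh^{-2}(\alpha\eta)$ is even and satisfies condition \eqref{H}. The solution chosen for it in Refs.~\cite{EM,GGMR} tends to $e^{-ik\eta}/\sqrt{2k}$ as $\eta\to-\infty$. By Result 3, it is the Laplace vacuum of the \emph{contracting} branch of that model. It is not a Laplace vacuum on any interval after the bounce, unless the potential is reflectionless. The ultraviolet expansion cannot detect this difference, since the in and out states share it.

\subsection{Effect of the inflaton potential}

A non-zero inflaton potential changes the mass to some function $s+\delta s$. We do not claim that an exactly CM vacuum exists in that case, but the deviation is easy to bound. Let $\tilde p_k$ be the spectrum for the new mass, with the same Cauchy data at the bounce.

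The function $h_k$ solves $h_k'=k^2+s+h_k^2$. Since the coefficients are real, the evolution acts by isometries of the lower half-plane with line element $|dh|/|\im h|$, and the same holds for the new mass. Relative to the perturbed evolution, the unperturbed $h_k$ moves with hyperbolic speed $|\delta s|/|\im h_k|=2p_k|\delta s|$. The hyperbolic distance between two points bounds the logarithm of the ratio of their imaginary parts. Therefore
\begin{align}\label{stab}
\left|\log\frac{\tilde p_k(\eta)}{p_k(\eta)}\right|\le2\int_0^\eta p_k\,|\delta s|\,d\tilde\eta .
\end{align}
In the hybrid case $p_k<1/(2k)$, so the right-hand side is at most $k^{-1}\int_0^\eta|\delta s|\,d\tilde\eta$. This bounds the relative size of any oscillation that the potential can generate up to the time $\eta$.

\section{Conclusions}

We have replaced the asymptotic NO requirement with an exact one, namely complete monotonicity of $|\mu_k|^2$ in the wavenumber. The criterion can be imposed on an arbitrarily short interval of time and makes no reference to an asymptotic region. It selects at most one vacuum for any continuous mass. For smooth masses, the unique ultraviolet expansion of Ref.~\cite{EMP} follows from it, so the uniqueness found there at the level of formal series becomes uniqueness of the state at all scales.

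To prove existence, we have written the spectrum as the Laplace transform of a Riemann function whose sign is controlled by the zero mode. For superpositions of Lorentzians, a CM vacuum exists on the half-line exactly when the weight is at most $1/4$. The hybrid mass has precisely this weight. The dressed metric mass is outside this class, but it satisfies our general positivity conditions. In both approaches, the selected state is the out state of the kinetic background and the Borel sum of the NO expansion. It is also the only state with a monotone evolution of the appropriate amplitude. This settles, for the kinetic epoch, the question raised in Ref.~\cite{EMP} about the existence of a preferred NO state at all scales, with monotonicity in place of the inequality proposed there.

The same results show the limits of the criterion. It selects different states on the two sides of the bounce. Likewise, in an exact de Sitter stage the only Laplace vacuum is the Bunch-Davies state, so a vacuum selected in the kinetic epoch need not remain free of oscillations during inflation. Our existence results neglect the inflaton potential, apart from the estimate \eqref{stab}, and we make no statement about the spectrum at the end of inflation. Computing that spectrum from the data fixed here is the natural next step.

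\end{document}
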